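\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ediam}{\widehat{\mathrm{diam}}}
\newcommand{\ed}{\hat d}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{\textbf{Wide geodesics and their embedded subloops}}
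\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kent and Leininger proved that a sufficiently wide closed geodesic in a thick hyperbolic manifold $S\times\RR$ fills the closed surface $S$, so that pushing a point along it gives a pseudo-Anosov map.
We estimate the position, and hence the width, of every closed geodesic in every hyperbolic structure on $S\times\RR$.
Modulo the thin part, the geodesic lies within Hausdorff distance $W|\chi(S)|$ of the union of the geodesic representatives of its embedded subloops, where $W$ is universal.
The linear error is optimal.
It follows that the best constant in the theorem of Kent and Leininger has order $|\chi(S)|\log(1/\epsilon)$ for $\epsilon$--thick manifolds with $\epsilon\le 1/2$, and that width bounds from below the translation length of the point-pushing map on the curve graph.
\end{abstract}

\section{Introduction: which geodesics are wide}

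Fix a closed oriented surface $S$ with $\chi=\chi(S)<0$, and write $\mathring S$ for the complement of a base point.
Pushing the base point around loops identifies $\pi_1(S)$ with the kernel in Birman's sequence
\[
 1\to\pi_1(S)\to\Mod(\mathring S)\to\Mod(S)\to 1,
\]
and Kra \cite{Kra} showed that the pseudo-Anosov elements of this kernel are the loops that fill $S$.

Kent and Leininger \cite{KL} found a way to recognize filling loops in a complete hyperbolic manifold $M$ homeomorphic to $S\times\RR$.
The \textit{width} of a set $X\subset M$ with respect to a function $\ell\co M\to\RR$ is $\diam(\ell(X))$.
For a connected proper incompressible subsurface $Y\subset S$, let $\Core(Y)$ be the image in $M$ of the convex core of $\HH^3/\pi_1(Y)$.
Their theorem bounds the width of $\Core(Y)$ by a number $W(\chi,\epsilon,K)$, provided that $\ell$ is a $K$--Lipschitz submersion and that $M$ is \textit{$\epsilon$--thick}, meaning that its injectivity radius is everywhere at least $\epsilon$.
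Any wider closed geodesic must fill.
Dowdall, Kent and Leininger \cite{DKL} used this to prove that finitely generated purely pseudo-Anosov subgroups of fibered hyperbolic $3$--manifold groups are convex cocompact.

As noted in \cite{KL}, a filling geodesic may well be narrow, and the theorem does not say which ones are wide.
We answer this question without assuming thickness, and with an error of the smallest possible order.

Choose any hyperbolic metric on $S$, and represent a nontrivial $\gamma$ in $\pi_1(S)$ by a periodic geodesic $\gamma\co\RR\to S$.
An \textit{embedded subloop} is a restriction $\gamma|_{[t,t']}$, with $t<t'$ and $\gamma(t)=\gamma(t')$, that is injective on $[t,t')$.
The embedded subloops define a finite nonempty set $\Sigma(\gamma)$ of essential simple closed curves.

The \textit{thin part} of $M$ is the set of points lying on an essential loop of length less than $\mu=1/20$; all other points are \textit{thick}.
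The \textit{electric distance} $\ed(x,y)$ is the infimum, over paths from $x$ to $y$, of the length spent outside the thin part.
We write $\ediam$ for diameter in this pseudometric.
Let $\gamma^*\subset M$ be the closed geodesic homotopic to $\gamma$ or, if $\gamma$ is parabolic, the corresponding cusp of the thin part.
Let $\Sigma(\gamma)^*$ be the union of the sets $\alpha^*$ for $\alpha$ in $\Sigma(\gamma)$.

In the next three statements, $W$ is a universal constant and $M$ is an arbitrary complete hyperbolic structure on $S\times\RR$, possibly with cusps.

\begin{theorem}\label{T:main}
For every nontrivial $\gamma$ in $\pi_1(S)$, the electric Hausdorff distance between $\gamma^*$ and $\Sigma(\gamma)^*$ is at most $W|\chi|$.

If $M$ is $\epsilon$--thick with $\epsilon\le 1/2$, their hyperbolic Hausdorff distance is at most $W|\chi|\log(1/\epsilon)$, and so every $K$--Lipschitz function $\ell\co M\to\RR$ satisfies
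\[
 \big|\,\diam(\ell(\gamma^*))-\diam(\ell(\Sigma(\gamma)^*))\,\big|\le 2KW|\chi|\log(1/\epsilon).
\]
\end{theorem}

So a geodesic is wide exactly when its embedded subloops are spread far apart in $M$.
The subloops of a nonfilling curve all miss one simple closed curve, and this special case gives a sharp form of the theorem of \cite{KL}.

\begin{theorem}\label{T:core}
Every connected proper incompressible subsurface $Y$ satisfies
\[
 \ediam(\Core(Y))\le W|\chi|.
\]
If $M$ is $\epsilon$--thick with $\epsilon\le 1/2$, then $\diam(\Core(Y))\le W|\chi|\log(1/\epsilon)$.
For all such $\epsilon$, the least constant for which the theorem of Kent and Leininger holds satisfies
\[
 \tfrac12\,K|\chi|\log(1/\epsilon)\le W(\chi,\epsilon,K)\le W K|\chi|\log(1/\epsilon).
\]
\end{theorem}

The criterion to be pseudo-Anosov also becomes quantitative.
Let $\|\gamma\|$ be the stable translation length of $\gamma$ on the curve graph $\calC(\mathring S)$.

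\begin{criterion}[Translation criterion]\label{C:translation}
Every nontrivial $\gamma$ in $\pi_1(S)$ satisfies
\[
 \|\gamma\|\ge\frac{\ediam(\gamma^*)}{W|\chi|}-1.
\]
In particular, $\gamma$ is pseudo-Anosov in $\Mod(\mathring S)$ if $\ediam(\gamma^*)>W|\chi|$.
\end{criterion}

\begin{remarks}
1. Both Hausdorff bounds in Theorem \ref{T:main}, and both diameter bounds in Theorem \ref{T:core}, are optimal up to the value of $W$ in every genus; see Section \ref{S:examples}.
The same examples show that the hyperbolic distance cannot replace $\ed$ when there is no thickness hypothesis.\\
2. We treat only closed surfaces. The versions in \cite{KL} for punctured surfaces and for hyperbolic extensions are not addressed here.
\end{remarks}

The closest earlier result without thickness is due to Mj \cite{Mj}.
Using the model manifold, he shows that the convex hulls of his split components have bounded diameter once all split components are electrified.
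This is a relative of the first bound in Theorem \ref{T:core}, for certain subsurfaces with short boundary.
For a fixed fibered manifold, Gadre, Maher, Pfaff and Uyanik \cite{GMPU} locate geodesics by building quasigeodesics whose heights are read off from angles with the invariant laminations.
The electric distance between short simple curves is comparable to their distance in the curve graph by a theorem of Bowditch, which Aougab, Patel and Taylor \cite{APT} prove with constants polynomial in $|\chi|$.
Dowdall and Taylor \cite{DT} have a width theorem for extensions of free groups.

Our proof does not use the model manifold.
It relies on the unicorn paths of Hensel, Przytycki and Webb \cite{HPW}, on the description of $\calC(\mathring S)$ by trees in \cite{KLS,LMS}, on a retraction modeled on those of Mitra \cite{Mitra} and of Leininger, Mj and Schleimer \cite{LMS}, and on a degree argument in the manner of Canary \cite{Canary}.

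\section{Reduction to an axis}\label{S:reduction}

Set $n=|\chi|$ and $G=\pi_1(S)$.
The group $G$ acts on $\widetilde S=\HH^2$ and on $\widetilde M=\HH^3$.
For $g\ne1$ in $G$ and $x$ in $\HH^3$, let $|g|_x=d(x,gx)$, and let $g^+$ be the attracting (or only) fixed point of $g$ at infinity.
We apply $\ed$ to points of $\HH^3$ by projecting them to $M$.
The letter $C$ denotes universal constants, which may change from line to line.

\subsection{Hyperbolic graphs}

An \textit{$A$--chain} in a graph is a sequence of vertices in which consecutive terms are at distance at most $A$.
We write $[a,b]$ for a geodesic and $(a|b)_w$ for the Gromov product.
We use the following standard facts about a graph with $\delta$--thin triangles, $\delta\ge1$; see \cite[III.H]{BH} and \cite{CDP}.

\begin{itemize}
\item[(H1)] The product $(a|b)_w$ is within $\delta$ of $d(w,[a,b])$, and $(a|c)_w\ge\min\{(a|b)_w,(b|c)_w\}-\delta$.

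\item[(H2)] Suppose an $A$--chain lies in the $A$--neighborhood of a geodesic.
Then a geodesic joining two of its terms stays near the part of the chain between them, with a bound depending only on $A$ and $\delta$.

\item[(H3)] An automorphism $g$ with positive stable translation length has an \textit{axis}.
This is a biinfinite edge path $(w_j)$, translated along itself by a power of $g$, that is quasigeodesic with constants depending only on $\delta$.
There is a $\delta'=\delta'(\delta)$ such that $d(w_j,gw_j)$ exceeds the stable translation length by at most $\delta'$, and such that, for each vertex $a$ and each $j$, we have $(g^{-m}a|g^ma)_{w_j}\le\delta'$ for all large $m$.
\end{itemize}

To build an axis, take a high power $g^N$ and a vertex $w_0$ that it moves least.
The translates of $[w_0,g^Nw_0]$ form a local geodesic, and \cite[III.H.1.13]{BH} applies.

\subsection{Simple elements}

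A nontrivial element of $G$ is \textit{simple} if it is represented by an embedded based loop.
Let $\calA$ be the graph whose vertices are the simple elements, with distinct $a$ and $b$ adjacent if $b=a^{-1}$, or if they have embedded representatives that meet only at the base point and do not cross there.
The graph does not depend on the choice of base point in $\widetilde S$, and $G$ acts on it by conjugation, written $g\cdot a$.
Let $R_a$ be the vertex of $\calC(\mathring S)$ obtained by pushing $a$ off the base point to its right.

\begin{lemma}[Hensel--Przytycki--Webb \cite{HPW}]\label{L:unicorn}
The graphs $\calA$ and $\calC(\mathring S)$ have $\delta$--thin triangles for a universal $\delta$. Moreover:
\begin{enumerate}
\item The map $a\mapsto R_a$ is $C$--Lipschitz, and sends $[a,b]$ to within Hausdorff distance $C$ of $[R_a,R_b]$.
\item Represent simple elements $b$ and $s$ by embedded based loops in general position, with lifts $\widetilde b$ and $\widetilde s$ starting at the base point of $\widetilde S$.
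There is a $2$--chain $b=c_0,\dots,c_m=s^{-1}$ in the $C$--neighborhood of a geodesic of $\calA$ such that each $c_i\widetilde s$ meets $\widetilde b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Epstein}, simple elements up to inversion are the vertices of the arc graph of $\mathring S$.
If two loops meet only at the base point and cross there, both are adjacent in $\calA$ to a loop parallel to the boundary of the one--holed torus that they fill.
So disjoint arcs are at distance at most $2$ in $\calA$, and $\calA$ is uniformly quasiisometric to the arc graph.

By \cite{HPW}, arc graphs and curve graphs are uniformly hyperbolic.
Proposition 4.2 and Section 5 of that paper show that the map from arcs to curves is uniformly Lipschitz, and that a unicorn path stays uniformly close to a geodesic between its endpoints in each graph.
With (H2), this proves everything but part 2.

Suppose first that the loops are in minimal position, and take the unicorn path determined by their initial ends.
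Each interior term follows $b$ to an intersection point $x$ and returns along the initial segment of $s$ ending at $x$.
The resulting element $c_x$ has $c_x\widetilde s\cap\widetilde b\ne\emptyset$, and the same holds for the terms $b$ and $s^{-1}$.
In general, one reaches minimal position by isotopies across innermost bigons and half--bigons.
These delete some intersection points and leave $c_x$ unchanged at the others, so the conclusion holds for the original loops.
\end{proof}

\begin{lemma}\label{L:loxodromic}
If $\gamma\ne1$ is not a power of a simple element, then it has an axis in $\calA$.
\end{lemma}

\begin{proof}
The loop $\gamma$ fills an incompressible subsurface $Z$ with $\chi(Z)<0$, possibly all of $S$, which we take to contain the base point.
By \cite{Kra}, pushing along $\gamma$ is pseudo-Anosov on $\mathring Z$, and so has positive stable translation length on $\calC(\mathring Z)$ by \cite{MM1}.
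Every essential arc at the base point cuts $\mathring Z$.
Subsurface projection \cite{MM2} therefore gives a coarsely Lipschitz $\gamma$--equivariant map $\calA\to\calC(\mathring Z)$, and (H3) applies.
\end{proof}

\subsection{Pleated surfaces}\label{S:pleated}

Let $(a,b)$ be an edge of $\calA$.
The line in $\HH^2$ from $a^+$ to $b^+$ projects to a simple geodesic in $S$.
This geodesic is closed if $b=a^{-1}$.
Otherwise it is a seam of the pair of pants spanned by $a$ and $b$, spun about the two cuffs.
With the closed geodesics for $a$ and $b$ it forms a lamination, which we make maximal by adding finitely many leaves that spiral onto those closed geodesics.

Thurston's spinning construction \cite{Thurston,CEG} realizes this lamination by a pleated surface in $M$, any parabolic closed leaf being replaced by a pair of cusps.
Keeping one component, we obtain a complete connected hyperbolic surface $X$ of area at most $2\pi n$, identified with an open incompressible subsurface of $S$.
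Its universal cover $\widetilde X\subset\widetilde S$ is invariant under $a$ and $b$, and carries a $\pi_1(X)$--equivariant $1$--Lipschitz map $f\co\widetilde X\to\HH^3$.
If $a^+\ne b^+$ in $\partial\HH^3$, then $f$ sends the line $\lambda\subset\widetilde X$ from $a^+$ to $b^+$ isometrically to the corresponding line in $\HH^3$.
We call $X$ the \textit{surface} of the edge and $\lambda$ its \textit{leaf}.

The image of $X$ in $M$ has electric diameter at most $Cn$.
Indeed, $\mu$--separated thick points of $X$ are centers of disjoint embedded disks of radius $\mu/2$.
So a minimizing geodesic in $X$ spends length at most $Cn$ in the thick part of $X$, and the rest of it maps to the thin part of $M$.
The image contains $a^*$ when $a$ is loxodromic and meets $a^*$ when $a$ is parabolic, and likewise for $b$.
Disjoint curves have adjacent representatives in $\calA$, and so all essential simple closed curves satisfy
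\begin{equation}\label{E:lipschitz}
 \ediam(\alpha_1^*\cup\alpha_2^*)\le Cn\,\big(d_{\calC(S)}(\alpha_1,\alpha_2)+1\big).
\end{equation}

\subsection{Two theorems about the axis}

Let $\gamma$ be a primitive element of $G$ that is not simple, and let $(w_j)$ be an axis for $\gamma$ in $\calA$.
Only powers of simple elements can be parabolic in $M$, so $\gamma^*$ is a closed geodesic.
We compare both sides of Theorem \ref{T:main} with the axis.

\begin{theorem}\label{T:subloops}
In $\calC(S)$, the set of curves represented by the $w_j$ is within Hausdorff distance $C$ of $\Sigma(\gamma)$.
\end{theorem}

\begin{theorem}\label{T:axis}
The electric Hausdorff distance between $\gamma^*$ and $\bigcup_j w_j^*$ is at most $Cn$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main} assuming Theorems \ref{T:subloops} and \ref{T:axis}]
We may take $\gamma$ primitive.
If it is simple, then $\Sigma(\gamma)^*=\gamma^*$.
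Otherwise the electric bound follows from the two theorems and \eqref{E:lipschitz}.

Suppose that $M$ is $\epsilon$--thick.
A point $x$ at distance $r$ from the axis of $g\ne1$ has $\sinh(|g|_x/2)\ge\epsilon\cosh r$.
So each component of the thin part is a tube of diameter at most $2\log(1/\epsilon)+\mu$.
Since $2\mu$ is less than the Margulis constant \cite{Meyerhoff}, distinct tubes are at least $\mu/2$ apart.
A path of electric length $E$ therefore visits at most $2E/\mu+1$ tubes.
Taking a shortcut across each gives
\begin{equation}\label{E:thick}
 d(x,y)\le C\log(1/\epsilon)\,\big(\ed(x,y)+1\big),
\end{equation}
and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{T:core}]
Let $v$ be an essential boundary curve of $Y$.
If $\gamma$ lies in $\pi_1(Y)$, its geodesic in $S$ does not cross that of $v$, so $\Sigma(\gamma)$ lies within distance $1$ of $v$ in $\calC(S)$.
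By Theorem \ref{T:main} and \eqref{E:lipschitz}, the union of all such $\gamma^*$ has electric diameter at most $Cn$.

If $\pi_1(Y)$ is cyclic, the core is empty or is one of these geodesics.
Otherwise the endpoint pairs of loxodromic axes are dense among pairs of limit points.
Every point of the convex hull lies in an ideal simplex with vertices in the limit set, and so within $C$ of an edge of that simplex.
Hence $\Core(Y)$ lies within $C$ of the union of the $\gamma^*$.
This gives the electric bound, and \eqref{E:thick} gives the others.
\end{proof}

\subsection{Examples}\label{S:examples}

Let $\epsilon\le1/2$, and take pairs of pants $P_1,\dots,P_n$ with all cuffs of length $2\epsilon$.
Glue $P_i$ to $P_{i+1}$ along one cuff when $i$ is odd and along two when $i$ is even.
Glue the free cuffs of $P_1$ together to form a curve $\alpha_1$, and those of $P_n$ to form $\alpha_2$.
Call the resulting surface $X$.
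By the Collar Lemma, the cuffs have disjoint collars of radius $\mathrm{arcsinh}(1/\sinh\epsilon)\ge\log(1/\epsilon)$.
So $X$ is $\epsilon$--thick, and the multicurve between $P_{n/2}$ and $P_{n/2+1}$ is at distance at least $n\log(1/\epsilon)$ from both $\alpha_i$.

Let $M$ be the Fuchsian manifold containing $X$.
It is $\epsilon$--thick, and the nearest point retraction $\pi\co M\to X$ is $1$--Lipschitz.
If $Y$ is the complement of an annulus about $\alpha_1$, then $\Core(Y)=X$ has diameter at least $2n\log(1/\epsilon)$.
Choose a smooth $1$--Lipschitz function $\psi$ on $X$ whose image has diameter at least $n\log(1/\epsilon)$, and let $r$ be the signed distance to $X$.
Then $\ell=\frac K2(\psi\circ\pi+r)$ is a $K$--Lipschitz submersion, which proves the lower bound in Theorem \ref{T:core}.

Next, join $\alpha_1$ to $\alpha_2$ by an embedded arc to span a pair of pants, and let $\gamma$ be the figure eight about these two cuffs.
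Then $\Sigma(\gamma)=\{\alpha_1,\alpha_2\}$, while $\gamma^*$ crosses the middle multicurve.
So the Hausdorff distance in Theorem \ref{T:main} is at least $n\log(1/\epsilon)$.
For $\epsilon=1/2$ the thin part is empty, so the electric bounds are sharp as well.

\subsection{Plan of the remaining sections}

Section \ref{S:subloops} proves Theorem \ref{T:subloops}, which does not involve $M$.
Section \ref{S:geodesic} proves Theorem \ref{T:axis}, along the following lines.

Suppose that $w$ is on the axis and that $w^*$ is far from $\gamma^*$.
A degree argument gives a chain in $\calA$ that follows $\gamma^*$ in $M$ and runs between the two ends of the axis.
Seen from $w$, this chain has definite visual size.
On the other hand, a geodesic of $\calA$ from $w$ to a term $c$ of the chain gives a sequence of pleated surfaces that cross the gap between $w^*$ and $\gamma^*$.
Each has area at most $2\pi n$, so they have short loops at most places in the gap, and we can choose these loops visually close to $c$.
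But at a thick point of $M$ there are too few short loops to be visually close to most of the chain.
Averaging over the gap bounds its length by $Cn$.

\section{The axis and the subloops}\label{S:subloops}

\subsection{Regions}

Let $\Pi\co\calC(\mathring S)\to\calC(S)$ be the map that forgets the puncture.
It is $1$--Lipschitz and $G$--invariant.
For a geodesic multicurve $v$ in $S$, a \textit{region} of $v$ is the closure of a component of the complement of its preimage in $\HH^2$.
The regions of $v$ are the vertices of the dual tree $T_v$.

Kent, Leininger and Schleimer \cite{KLS} identify $T_v$ equivariantly with the fiber of $\Pi$ over an interior point of the simplex $v$; see also \cite[Section 2]{LMS}.
In these terms, the vertices of $\calC(\mathring S)$ are the regions of simple closed geodesics.
Two distinct regions are adjacent exactly when they intersect and their curves are disjoint or equal.
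The vertex $R_a$ is the region immediately to the left of the axis of $a$, and is fixed by $a$.

\begin{lemma}\label{L:rotation}
If $w$ is simple, then $(R|wR)_{R_w}\le C$ for every vertex $R$ of $\calC(\mathring S)$.
\end{lemma}

\begin{proof}
We may assume that the curve $R$ crosses the curve $R_w$.
The element $w$ acts as the product of opposite Dehn twists about the disjoint curves $R_w$ and $R_{w^{-1}}$.
So the projections of $R$ and $w^kR$ to the annulus about $R_w$ are at least $k-C$ apart.
By Webb's form \cite{Webb} of the Bounded Geodesic Image Theorem, a geodesic whose vertices all cross $R_w$ has projection of universally bounded diameter.
Thus $(R|w^kR)_{R_w}\le1$ for a universal $k$.
The products $(w^iR|w^{i+1}R)_{R_w}$ are all equal, and (H1) bounds them by $1+k\delta$.
\end{proof}

\begin{proposition}\label{P:oneturn}
Let $w$ be simple, and let $I\subset\HH^2$ be a geodesic segment containing two points $p$ and $wp$.
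If the vertices $R_-$ and $R_+$ are regions containing the respective endpoints of $I$, then $(R_-|R_+)_{R_w}\le C$.
\end{proposition}

\begin{proof}
The regions of a multicurve $v$ that meet $I$ span a subtree of $T_v$.
Let $\rho$ denote closest point projection to this subtree, in each $T_v$.
We claim that adjacent vertices $R$ and $R'$ of $\calC(\mathring S)$ satisfy
\[
 \rho(R)\cap\rho(R')\cap I\ne\emptyset.
\]
If their curves $v$ and $v'$ are equal, then either $\rho(R)=\rho(R')$, or both regions meet $I$ and so $I$ meets their common side.
If $v\ne v'$, then $R\cap R'$ is a region of $v\cup v'$.
The collapses of $T_{v\cup v'}$ to $T_v$ and $T_{v'}$ send segments onto segments, and send the subtree for $I$ onto the subtree for $I$.
They therefore commute with $\rho$.
So $\rho(R\cap R')$, which meets $I$, lies in $\rho(R)\cap\rho(R')$.
This proves the claim.

Applying $\rho$ to a geodesic from $R_-$ to $R_+$ now gives a geodesic with the same endpoints whose regions cover $I$.
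Let $\sigma$ be the set of vertices whose regions contain $p$.
The new geodesic has vertices $R$ and $wR'$ with $R$ and $R'$ in $\sigma$, and it suffices to bound $m=(R|wR')_{R_w}$.

Every curve has a region in $\sigma$, and two members of $\sigma$ with disjoint or equal curves are at distance at most $1$.
So any $Q$ and $Q'$ in $\sigma$ are joined by a geodesic with vertices in $\sigma$, and
\begin{equation}\label{E:section}
 d(Q,Q')\le d(\Pi Q,\Pi Q')+1.
\end{equation}

Suppose that $m$ is large.
By Lemma \ref{L:rotation} and (H1) we have $(R|R')_{R_w}\le C$, and so some $Q_0$ in $\sigma$ is within $C$ of $R_w$.
Take geodesics $[Q_0,R]$ and $[Q_0,R']$ in $\sigma$.
The geodesics $[Q_0,R]$ and $w[Q_0,R']$ start within $C$ of $R_w$, and so fellow travel for a distance $m-C$.
We thus find $Q$ and $Q'$ in $\sigma$ with $d(Q,wQ')\le C$ and $d(R_w,Q')\ge m-C$.
Since $\Pi(wQ')=\Pi Q'$, inequality \eqref{E:section} gives $d(Q,Q')\le C$.
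Hence $d(Q',wQ')\le C$, and $(Q'|wQ')_{R_w}\ge m-C$.
Lemma \ref{L:rotation} now bounds $m$.
\end{proof}

\subsection{The chain of subloops}

\begin{proof}[Proof of Theorem \ref{T:subloops}]
Lift $\gamma\co\RR\to S$ to the line $\widetilde\gamma\subset\HH^2$ invariant under $\gamma$.
Every interval on which $\gamma$ is not injective contains the interval of an embedded subloop, and no subloop interval contains another.
List the subloop intervals as $[t_i,t_i']$, for $i$ in $\ZZ$, with both endpoints increasing.
Define simple elements $a_i$ by $a_i\widetilde\gamma(t_i)=\widetilde\gamma(t_i')$.
They represent the curves of $\Sigma(\gamma)$, and conjugation by $\gamma$ permutes them.

We first check that the $R_{a_i}$ form a $2$--chain.
The map $\gamma$ is injective on $(t_i,t'_{i+1})$, so the graph $\gamma([t_i,t'_{i+1}])$ has rank at most two.
As $H_1(S)$ has rank at least four, some essential simple closed curve $v$ misses this graph.
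Then $a_i$ and $a_{i+1}$ fix a common vertex $R$ of $T_v$.
Their axes lie in $R$, and so $R_{a_i}$ and $R_{a_{i+1}}$ are within distance $1$ of $R$.

Now let $R$ be any vertex and $q$ a point of its region.
The segments $I_m=[\gamma^{-m}q,\gamma^mq]$ converge to $\widetilde\gamma$, which crosses $a_i^{-1}\widetilde\gamma$ transversely.
So $I_m$ meets $a_i^{-1}I_m$ for large $m$.
By Proposition \ref{P:oneturn}, for each $i$,
\begin{equation}\label{E:near}
 d\big(R_{a_i},[\gamma^{-m}R,\gamma^mR]\big)\le C\quad\mbox{for all large }m.
\end{equation}
Take $R=R_{w_0}$, and choose $m$ so that $\gamma^m$ preserves the axis $(w_j)$.
Lemma \ref{L:unicorn} then shows that each $R_{a_i}$ is within $C$ of some $R_{w_j}$.

Conversely, each $w_j$ is within $C$ of $[\gamma^{-m}\cdot a_0,\gamma^m\cdot a_0]$ for large $m$, by (H3).
So $R_{w_j}$ is within $C$ of a geodesic joining two terms of the chain $(R_{a_i})$.
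Every finite part of that chain lies within $C$ of a geodesic, by \eqref{E:near}.
By (H2), the vertex $R_{w_j}$ is within $C$ of some $R_{a_i}$.
Applying $\Pi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Criterion \ref{C:translation} from Theorem \ref{T:main}]
By Theorem \ref{T:main} and \eqref{E:lipschitz}, it suffices to bound the diameter of $\Sigma(\gamma)$ in $\calC(S)$ by $C(\|\gamma\|+1)$.
We may take $\gamma$ primitive.
If it does not fill, this diameter is at most $2$.
If it fills, it has an axis in $\calC(\mathring S)$, and \eqref{E:near} puts every $R_{a_i}$ within $C$ of that axis.
By (H3), the translates $\gamma^kR_{a_0}$ form a $(\|\gamma\|+C)$--chain running along the whole axis.
So each $R_{a_i}$ is within $C(\|\gamma\|+1)$ of one of them, and they all have the same image under $\Pi$.
\end{proof}

\section{The axis and the geodesic}\label{S:geodesic}

Let $\gamma$ be as in Theorem \ref{T:axis}, and let $\widetilde\gamma^*$ be its invariant line in $\HH^3$.

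\subsection{A chain along the geodesic}

We need one surface above $\gamma^*$ and one below it.

\begin{lemma}[Thurston \cite{Thurston}, Bonahon \cite{Bonahon}]\label{L:ends}
There are maps $f_\pm\co S\to M$, homotopic to the inclusion, with the following properties.
\begin{enumerate}
\item There are a possibly empty multicurve $P_\pm$ of parabolic curves, a complete hyperbolic metric of finite area on $S-P_\pm$, and a $1$--Lipschitz map $S-P_\pm\to M$ that agrees with $f_\pm$ outside annuli about $P_\pm$.
Each annulus is bounded by horocycles of length less than $\mu$, and $f_\pm$ sends it into the corresponding cusp of the thin part.
\item After an arbitrarily small perturbation, the $f_\pm$ miss $\gamma^*$, and every homotopy between them has degree $\pm1$ over the points of $\gamma^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
This follows from the classification of ends; see also \cite[Section 2]{Minsky}.
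Remove from $M$ small cusp neighborhoods that miss $\gamma^*$.
What remains has a relative compact core $S\times[-1,1]$, with $\gamma^*$ in its interior and with product complement.
Let $P_\pm$ be the cores of the parabolic annuli on $S\times\{\pm1\}$.
Each component of $S-P_\pm$ faces an end that is geometrically finite or simply degenerate.
In the first case use the boundary component of the convex core facing that end, counting a two--dimensional core once from each side.
In the second use a pleated surface far out in the end.
Truncate these surfaces deep in the cusps, and join them there by annuli chosen to give the correct homotopy class.

The perturbation pushes the convex core boundary slightly outward.
The two surfaces are then homologous in $M-\gamma^*$ to $S\times\{\pm1\}$.
Since $H_3(M)=0$, this determines the degree.
\end{proof}

Set $L=2\log(2n+2)+1$.
For a simple element $a$, let $T(a)\subset\HH^3$ be the union of $\{x:|a|_x\le L\}$ with the invariant line of $a$, if there is one.
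This set is never empty.

\begin{proposition}\label{P:chain}
There are a simple element $a$ and an integer $N\ge1$ with the following property.
Let $U$ be a closed half--space containing the $1$--neighborhood of $\widetilde\gamma^*$, and let $m$ be a positive multiple of $N$.
Then there is a $C$--chain $c_0,\dots,c_J$ in $\calA$, starting within $C$ of $\gamma^{-m}\cdot a$ and ending within $C$ of $\gamma^m\cdot a$, such that every $T(c_j)$ meets $U$.
\end{proposition}

\begin{proof}
Lift $f_\pm$ to equivariant maps $\widetilde S\to\HH^3$, and fix a sign.
For $q$ in $\widetilde S$, let $\Lambda(q)\subset G$ be the set of shortest essential loops at $q$ in the metric of Lemma \ref{L:ends}.
Over the annuli, let it be the two generators of the corresponding parabolic group.
Shortest loops at a point are embedded and, up to inversion, meet only at that point.
So $\Lambda(q)$ has diameter at most $2$ in $\calA$.
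We have $\Lambda(q')\subset\Lambda(q)$ for $q'$ near $q$.
An embedded disk of area at most $2\pi n$ has radius at most $\log(2n+2)$, so each element of $\Lambda(q)$ moves $f_\pm(q)$ at most $L-1$.

Let $\calR$ be the Rips complex of $\calA$, with a universal parameter large enough that $\calR$ is contractible \cite[III.$\Gamma$.3.23]{BH}.
Triangulate $S$ finely, and equivariantly send each vertex $q$ of $\widetilde S$ to an element of $\Lambda(q)$.
This defines simplicial maps $\phi_\pm\co\widetilde S\to\calR$.
Now make the perturbation of Lemma \ref{L:ends}.
If the mesh and the perturbation are small, then $f_\pm(q)$ lies in $T(b)$ for every point $q$ and every vertex $b$ of the smallest simplex containing $\phi_\pm(q)$.

Since $G$ acts freely on $\widetilde S$ and $\calR$ is contractible, the $\phi_\pm$ extend to an equivariant map $\widetilde S\times[-1,1]\to\calR$.
Take an equivariant simplicial approximation, on the lift of a fine triangulation of $S\times[-1,1]$.
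This labels each vertex $q$ with a simple element $a(q)$, and adjacent vertices have labels at distance at most $C$.
Choose points $F(q)$ in $T(a(q))$ equivariantly, with $F=f_\pm$ at boundary vertices.
Extend $F$ by barycentric interpolation in the hyperboloid model, so that each simplex maps into the convex hull of the images of its vertices.

For a fine enough triangulation, $F$ is so close to $f_\pm$ on the boundary that the induced map $S\times[-1,1]\to M$ has degree $\pm1$ over $\gamma^*$.
Let $F'$ be a smooth approximation, within distance $1$ of $F$, that has the same degree and is transverse to $\gamma^*$.
Its lift to the covers with group $\langle\gamma\rangle$ is proper.
So the preimage of the circle $\widetilde\gamma^*/\langle\gamma\rangle$ is a closed $1$--manifold, mapping to that circle with total degree $\pm1$.
Some component has degree $\pm N\ne0$.
It lifts to a $\gamma^N$--invariant line in $\widetilde S\times[-1,1]$, which $F$ sends into the $1$--neighborhood of $\widetilde\gamma^*$.

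Fix a point $y$ of this line, and let $a$ label a vertex of a simplex containing $y$.
Take a finite sequence of closed simplices that meet the line, each meeting the next, leading from $\gamma^{-m}y$ to $\gamma^my$.
The image of each meets $U$.
As the complement of $U$ is convex, each has a vertex that $F$ sends into $U$.
The labels of these vertices form the chain.
\end{proof}

\subsection{Short loops on a leaf}

A shortest loop on the surface of an edge may be far from that edge in $\calA$.
The next lemma controls a path from the edge to a short loop.

\begin{lemma}\label{L:short}
There is a universal $k_0$ with the following property.
Use the ball model of $\HH^3$ centered at a point $z$, and let $(a,b)$ be an edge with $|a^+-b^+|\ge\kappa$, where $0<\kappa\le1$.
Let $p$ be the point of its leaf whose image is closest to $z$.
Then $d(z,f(p))\le\log(4/\kappa)$.

If the injectivity radius of $X$ at $p$ is at most $r$, there is a simple element $s$ with
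\[
 |s|_z\le 2r+3\log(1/\kappa)+C
\]
such that each point of $[b,s]$ is within $k_0$ of a simple element $c$ with $|c^+-b^+|\le\kappa/2$.
\end{lemma}

\begin{proof}
The distance $D=d(z,f(p))$ satisfies $\cosh D=2/|a^+-b^+|$, which proves the first assertion.

Take $p$ as base point, and let $B\subset\widetilde X$ be the closed horodisk at $b^+$ with $p$ on its boundary.
Note that $bB\subset B$.
We represent $b$ by an embedded loop whose lift stays within distance $1$ of $B$.
If the leaf projects to a closed geodesic, we use that geodesic.
Otherwise the ray from $p$ to $b^+$ projects to an embedded ray, which spirals onto the closed geodesic of $b$ or runs out its cusp.
It meets the boundary of a sufficiently small collar or cusp neighborhood exactly once.
Follow the ray to that boundary circle, go once around, and return along the ray.
A small perturbation of this loop is embedded.
Its lift closely follows the ray and then the translate of the ray by $b$, and both lie in $B$.

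Let $s_0$ be a shortest essential loop at $p$, so that its length is at most $2r$.
Let $b=c_0,\dots,c_m=s_0^{-1}$ be the chain from Lemma \ref{L:unicorn}.
Each $c_i$ preserves $\widetilde X$, and $d(c_ip,B)\le2r+1$.

For $\xi$ in $\partial\HH^3$, let $\mathfrak b_\xi$ be the Busemann function that vanishes at $z$ and decreases toward $\xi$.
Since $e^{\mathfrak b_\xi(x)}=|x-\xi|^2/(1-|x|^2)$ and $1-|x|^2\le4e^{-d(z,x)}$, we have
\begin{equation}\label{E:busemann}
 |x-\xi|\le2\exp\big(\tfrac12(\mathfrak b_\xi(x)-d(z,x))\big).
\end{equation}
The point $f(p)$ is the foot of the perpendicular from $z$ to a line ending at $b^+$, so $\mathfrak b_{b^+}(f(p))\le0$.
As $f$ is $1$--Lipschitz and isometric on the leaf, $\mathfrak b_{b^+}\le0$ on all of $f(B)$.
Therefore $\mathfrak b_{b^+}(c_iz)\le D+2r+1$.
We also have $\mathfrak b_{c_i^+}(c_iz)\le0$, because $c_i^+$ is attracting or parabolic.
Two applications of \eqref{E:busemann} at $x=c_iz$ give
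\[
 |c_i^+-b^+|\le4\exp\big(\tfrac12(D+2r+1-|c_i|_z)\big).
\]

Set $L'=D+2r+1+2\log(8/\kappa)$.
If $|c_i|_z>L'$, then $|c_i^+-b^+|\le\kappa/2$.
The last term has $|c_m|_z\le2D+2r\le L'$.
Let $s$ be the first term with $|s|_z\le L'$.
By (H2), the geodesic $[b,s]$ lies within a universal distance of the set consisting of $b$ and the terms before $s$.
\end{proof}

\subsection{Levels}\label{S:levels}

Fix a simple element $w$ and a unit speed line $\eta\co\RR\to\HH^3$ with $\eta(-\infty)=w^+$.
Let $\beta\co\HH^3\cup\partial\HH^3\to[-\infty,\infty]$ be the parameter of the nearest point projection to $\eta$.
It is $1$--Lipschitz on $\HH^3$, and its sublevel and superlevel sets are half--spaces.

The function $h(u)=\ed(\eta(u),w^*)$ is $1$--Lipschitz and tends to zero as $u\to-\infty$.
Set $H=h(0)$, and assume that $H>0$.
For $0<t\le H$, let
\[
 u(t)=\min\{u:h(u)=t\}\qquad\mbox{and}\qquad z_t=\eta(u(t)).
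\]
Then $u(t)$ is increasing, and $u(t)\le t-H$.
Each $z_t$ is thick, because $h$ is locally constant where $\eta$ is in the thin part.
Let
\[
 \bar h(u)=\min\Big\{H,\ \sup_{u'\le u}h(u')\Big\},\qquad\bar h(-\infty)=0.
\]
This function is nondecreasing and $1$--Lipschitz, and $\bar h(u(t))=t$.
The \textit{level} of a simple element $a$ is $\tau(a)=\bar h(\beta(a^+))$.
An edge $(a,b)$ \textit{$\kappa$--straddles} $t$ if $\tau(a)\le t-\kappa$ and $\tau(b)\ge t+\kappa$.

\begin{lemma}\label{L:levels}
Levels have the following properties.
\begin{enumerate}
\item Suppose $(a,b)$ $\kappa$--straddles $t$, where $0<\kappa\le1$, and use the ball model centered at $z_t$.
Then $|a^+-b^+|\ge\kappa$, and every simple $c$ with $|c^+-b^+|\le\kappa/2$ has $\tau(c)\ge t$.
\item Every simple $a$ has $\tau(a)\le Cn\,d(w,a)$.
\item If $T(c)$ meets $\{\beta\ge-1\}$, then $c$ or $c^{-1}$ has level at least $H-L-C$.
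\end{enumerate}
\end{lemma}

\begin{proof}
In the ball model centered at $z_t$, an ideal point $\xi$ has coordinate $\tanh(\beta(\xi)-u(t))$ in the direction of $\eta$.
Straddling gives $\beta(a^+)\le u(t)-\kappa$ and $\beta(b^+)\ge u(t)+\kappa$.
Part 1 follows, since $\tanh\kappa\ge\kappa/2$.

If an edge has $\tau(b)-\tau(a)\ge2$, it $1$--straddles both $t=\tau(a)+1$ and $t'=\tau(b)-1$.
By Lemma \ref{L:short}, the image of its leaf passes within $\log4$ of $z_t$ and of $z_{t'}$.
So $t'-t\le\ed(z_t,z_{t'})\le Cn$, by Section \ref{S:pleated}.
As $\tau(w)=0$, this proves part 2.

For part 3, we claim that there is a universal $C_1$ with the following property: if $\eta(u)$ is thick, $g\ne1$, and $\beta(x),\beta(gx)\ge u+C_1$, then $g$ has a fixed point with $\beta\ge u-C_1$.

Suppose not, and set $\omega=e^{-C_1}$.
Use the upper half--space with $\eta(u)=(0,1)$ and $\beta(y)=u-\log|y|$.
Then $|x|,|gx|\le\omega$, and the fixed points of $g$ have modulus at least $1/\omega$.
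If $\zeta$ is one of them, the map $\xi\mapsto(\xi+1/\bar\zeta)/(1-\xi/\zeta)$ fixes $(0,1)$ and sends $\zeta$ to infinity.
For small $\omega$, it preserves our inequalities with $3\omega$ in place of $\omega$.
In the new coordinates $g(\xi)=A\xi+B$, and the position of the other fixed point, if any, gives $|A-1|\le3\omega|B|$.
The horizontal coordinate $\xi$ of $x$ has $|\xi|\le3\omega$ and $|(A-1)\xi+B|\le6\omega$.
Hence $|B|\le7\omega$ and $|A-1|\le21\omega^2$.
If $C_1$ is large, then $g$ moves $(0,1)$ less than $\mu$.
This contradiction proves the claim.

Now let $x$ be a point of $T(c)$ with $\beta(x)\ge-1$.
If $x$ is on the invariant line of $c$, then an endpoint of that line has $\beta\ge-1$, and we are done.
Otherwise $\beta(x),\beta(cx)\ge-1-L$.
We may assume that $t=H-1-L-C_1$ is positive.
The claim applies at $u(t)\le-1-L-C_1$, and shows that $c$ or $c^{-1}$ has level at least $t-C_1$.
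\end{proof}

The next lemma is the main estimate.
In it the genus does not enter the bound on the length of $s$.

\begin{lemma}\label{L:most}
For each simple element $c$ there is a set $E\subset\RR$ of measure at most $Cn$ with the following property.
For every $t$ in $(0,\tau(c))-E$, there are an integer $i$ with $t/(Cn)\le i\le d(w,c)$ and a simple element $s$ such that
\[
 |s|_{z_t}\le14\log(i+1)+C\qquad\mbox{and}\qquad(c|s)_w\ge i-C.
\]
\end{lemma}

\begin{proof}
Let $w=e_0,\dots,e_m=c$ be a geodesic in $\calA$.
Fix a universal integer $k\ge k_0+2\delta+2$, and set
\[
 t_i=\sup\big\{\tau(a):d(a,\{e_0,\dots,e_i\})\le k\big\}.
\]
The $t_i$ are nondecreasing, $t_m\ge\tau(c)$, and $t_i\le Cn(i+k)$ by Lemma \ref{L:levels}.
Put $(0,t_0]$ in $E$.
For each $i\ge1$ with $t_{i-1}<t_i$, we will find $s$ for all $t$ in $(t_{i-1},t_i]$ outside a set of measure $Cn/i^2$.
This suffices, as $\sum1/i^2$ converges.

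Set $\kappa=1/i^2$, $D=\log(4/\kappa)$, and $r=4\log(i+1)$.
Choose an edge path of length at most $k+1$ that begins with $e_{i-1},e_i$ and ends at a vertex of level at least $t_i-\kappa$.
Discard every $t$ at distance at most $\kappa$ from the level of a vertex of this path.
These form a set of measure at most $C/i^2$.
Each remaining $t$ in $(t_{i-1},t_i]$ is $\kappa$--straddled by an edge $(a,b)$ of the path, and $d(b,e_i)\le k$.

Fix one of these edges, with surface $X$.
For each $t$ that it $\kappa$--straddles, let $p_t$ be the point of its leaf whose image is closest to $z_t$.
The function $\ed(f(\cdot),w^*)$ descends to a $1$--Lipschitz function on $X$, and its value at $p_t$ is within $D$ of $t$.
So values of $t$ that are $2(D+r)$ apart give disjoint open balls of radius $r$ in $X$.
Comparing areas, the set of $t$ for which the injectivity radius at $p_t$ exceeds $r$ is covered by at most $n/(\cosh r-1)$ intervals of length $4(D+r)$.
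Their total length is at most $Cn/i^2$.
Discard these intervals, for each of the at most $k+1$ edges.

For any remaining $t$, Lemma \ref{L:short} gives a simple element $s$ with $|s|_{z_t}\le14\log(i+1)+C$.
By Lemma \ref{L:levels}, each point of $[b,s]$ is within $k_0$ of a vertex of level at least $t$.
Since $t>t_{i-1}$, such a vertex is farther than $k$ from $e_0,\dots,e_{i-1}$.
Therefore
\begin{equation}\label{E:avoid}
 d\big([b,s],\{e_0,\dots,e_{i-1}\}\big)>k-k_0\ge2\delta+2.
\end{equation}
We have $(b|e_i)_w\ge i-k$.
If $(b|s)_w\le i-k$, then the point of $[w,b]$ at distance $(b|s)_w$ from $w$ is within $\delta$ of both $[b,s]$ and $[e_0,e_{i-1}]$, contrary to \eqref{E:avoid}.
So $(b|s)_w>i-k$.
Since $(c|e_i)_w=i$, we get $(c|s)_w\ge i-k-2\delta$ from (H1).
\end{proof}

\subsection{Averaging}

We keep the notation of Section \ref{S:levels}.

\begin{proposition}\label{P:average}
Let $c_0,\dots,c_J$ be an $A$--chain in $\calA$ with $(c_0|c_J)_w\le A$, all of whose terms have level at least $H/2$.
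Then $H/n$ is bounded in terms of $A$ alone.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $A$.
If $c_0=c_J$, then $d(w,c_0)\le A$ and Lemma \ref{L:levels} applies, so assume that $c_0\ne c_J$.
Set $\theta=2^{-1/\delta}$.
By (H1) and Frink's lemma \cite{Frink}, the vertices of $\calA$ carry a metric $\varrho$ with
\[
 \tfrac14\,\theta^{(a|b)_w}\le\varrho(a,b)\le\theta^{(a|b)_w}\qquad\mbox{for }a\ne b.
\]
Let $y_0=\theta^A/4$, so that $\varrho(c_0,c_J)\ge y_0$.

Given $y$ in $(0,y_0)$, let $c$ be the first term of the chain with $\varrho(c_0,c)\ge y$.
Comparing $c$ with its predecessor gives $|\varrho(c_0,c)-y|\le\theta^{d(w,c)-A}$.
Apply Lemma \ref{L:most} to $c$.
For all $t$ in $(0,H/2)$ outside a set of measure $Cn$, we obtain an integer $i\ge t/(Cn)$ and a simple element $s$ with
\begin{equation}\label{E:pair}
 |s|_{z_t}\le14\log(i+1)+C_2\qquad\mbox{and}\qquad|\varrho(c_0,s)-y|\le C_2\theta^i,
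\end{equation}
where $C_2$ depends only on $A$.

For an integer $i_0\ge1$, let $Z\subset(0,H/2)\times(0,y_0)$ be the set of pairs $(t,y)$ such that \eqref{E:pair} holds for some $i\ge i_0$ and some simple $s$.
It is a Borel set, since $u(t)$ is monotone.
We have just shown that each slice of $Z$ with $y$ fixed has measure at least $H/2-Ci_0n$.

Now fix $t$.
The point $z_t$ is thick, so its orbit is $\mu$--separated.
Comparing volumes, at most $Ce^{2D}$ elements of $G$ move it a distance at most $D$.
The slice of $Z$ with $t$ fixed therefore has measure at most
\[
 C\sum_{i\ge i_0}(i+1)^{28}\,\theta^i.
\]
Choose $i_0$, depending only on $A$, so that this is at most $y_0/2$.
Fubini's theorem gives
\[
 y_0\,(H/2-Ci_0n)\le\mathrm{area}(Z)\le y_0H/4,
\]
and so $H\le4Ci_0n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:axis}]
Fix $j$ and set $w=w_j$.
Since $G$ is discrete and $\gamma$ is not a power of $w$, the point $w^+$ is not an endpoint of $\widetilde\gamma^*$.
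Let $\eta$ be the line from $w^+$ that meets $\widetilde\gamma^*$ orthogonally, parameterized to meet it at $x_j=\eta(0)$.
We claim that $H=\ed(x_j,w_j^*)$ is at most $Cn$.

The half--space $U=\{\beta\ge-1\}$ contains the $1$--neighborhood of $\widetilde\gamma^*$.
Apply Proposition \ref{P:chain} with $m$ large.
By (H3), the resulting chain has $(c_0|c_J)_w\le C$.
By Lemma \ref{L:levels}, after inverting some terms, which moves them a distance $1$, all terms have level at least $H-L-C$.
So either $H\le2(L+C)$, or all levels are at least $H/2$ and Proposition \ref{P:average} applies with a universal $A$.
In both cases the claim follows.
By \eqref{E:lipschitz}, all of $w_j^*$ is then within electric distance $Cn$ of $\gamma^*$.

Conversely, let $x$ be a point of $\widetilde\gamma^*$.
A power of $\gamma$ shifts the sequence $(x_j)$, which therefore runs from one end of $\widetilde\gamma^*$ to the other.
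So $x$ lies between $x_j$ and $x_{j+1}$ for some $j$.
If it is within distance $1$ of either, the claim finishes the proof.
Otherwise $|w_j^+-w_{j+1}^+|\ge2\tanh1>1$ in the ball model centered at $x$, and the image of the leaf of the edge $(w_j,w_{j+1})$ passes within $\log4$ of $x$.
The surface of this edge has image of electric diameter at most $Cn$, and that image meets $w_j^*$.
Hence $\ed(x,w_j^*)\le Cn$.
\end{proof}

\end{document}
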